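\documentclass[12pt]{amsart}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KV}{K_0[\mathcal{V}_{\mathbb{C}}]}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Motivic measures without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Lunts showed that multiplicative stable birational
invariants extend to motivic measures, and deduced that motivic
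zeta-functions can be irrational. We give short proofs of both
results. The weak factorization theorem is replaced by a cancellation
at the fixed points of a single $\Gm$-action.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Varieties and motivic measures}
Throughout, varieties are reduced, separated and of finite type over
$\bbC$. The ring $\KV$ has one additive generator $[X]$ for each
isomorphism class of varieties, one relation $[X]=[Z]+[X-Z]$ for each
closed $Z\subset X$, and multiplication $[X][Y]=[X\times Y]$. We write
$\bbL=[\bbA^1]$. Homomorphisms from $\KV$ to commutative rings are
called {\it motivic measures}.

\subsection{Kapranov's zeta-function}
To a measure $\mu$ and a quasi-projective variety $X$, with symmetric
powers $X^{(n)}=X^n/S_n$, Kapranov \cite{Ka} attached the series
$$\zeta_\mu(X,t)=\sum_{n\geq 0}\mu([X^{(n)}])\,t^n.$$
He proved that it is rational when $X$ is a curve and $\mu$ is
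field-valued. Larsen and Lunts found that this fails for surfaces.

\begin{thm}[{\cite[Theorem 1.6]{LL1}}]\label{zeta}
There is a motivic measure $\mu$, with values in a field $\cH$, such
that $\zeta_\mu(X,t)$ is irrational for every smooth irreducible
projective surface $X$ of geometric genus $P_g(X)\geq 2$.
\end{thm}

\subsection{Stable birational invariants}
The difficulty lies in constructing $\mu$. This is done by the main
result of \cite{LL1}, Theorem~\ref{mt} below, which also leads to the
isomorphism
$$\KV/(\bbL)\simeq\bbZ[SB],$$
where $SB$ is the monoid of stable birational classes. We prove all
three statements in full.

The earlier proofs of Theorem~\ref{mt} known to us all depend on the
weak factorization theorem \cite{AKMW,W2}. The original proof applies
it inside an induction on dimension. The proof that is now standard
uses it through Bittner's presentation of $\KV$ \cite{Bi}, and so does
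the recent proof of Burke \cite{Bu}. Our only substantial inputs are
resolution of singularities and the Bia\l ynicki-Birula decomposition.

Here is the idea. The measure of a smooth variety $U$ has to be an
alternating sum over the strata of a normal crossings compactification,
and one must show that two compactifications give the same sum. We
place them at the two ends of a $\Gm$-equivariant compactification $B$
of $U\times\bbP^1$. In the alternating sum for $B$ we replace each
stratum by its source, to which it is stably birational. The terms then
cancel in pairs, except for those at one end. Inverting the action
leaves the other end instead.

This cancellation, Lemma~\ref{cancel}, is the new step. The variety $B$
is a compactified birational cobordism in the sense of W\l odarczyk
\cite{W1}, who followed Morelli. We use Abramovich's construction of
it, recorded in \cite{W1} after Proposition~2; cobordisms with normal
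crossings boundary appear in \cite{W2}. Constructing $B$ is only the
first step in the proofs of weak factorization. None of the later steps
(variation of quotients, torification, $\pi$-desingularization,
factorization of toroidal maps) is needed here. Once the alternating
sum is known to be well defined, we finish as in \cite{Bi}.

In Section 3 we deduce Theorem~\ref{zeta}. The measure, and the idea of
tracking $P_g(X^{(n)})$, come from \cite{LL1}. The infinitude of primes
takes the place of the Hankel determinants used there, and the
classical $L^2$ extension criterion takes the place of Hilbert schemes
and the G\"ottsche--Soergel theorem. A related short argument, using
the monoid ring of the natural numbers, is given by Burke
\cite[\S 6]{Bu} for the graded Grothendieck ring. Irrationality is by
now known for wider classes of varieties \cite{LL2,Sh}.

\section{Stable birational invariants and the Grothendieck ring}

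\subsection{Compactifications and $\Gm$-actions}
A {\it good compactification} of a smooth quasi-projective variety $U$
is a smooth projective variety $X$ containing $U$ as a dense open
subset, such that the boundary $X-U$ is a simple normal crossings (snc)
divisor, possibly empty. We write the boundary as a finite union of
smooth divisors $D_i$ meeting transversally; the $D_i$ may be
disconnected or empty. For a set $J$ of indices put
$D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=X$.

We recall the forms of resolution of singularities that we need (A and
B), and two standard consequences (C and D).

\medskip

\noindent A. (\cite{Hi}) A nonzero ideal sheaf on a smooth irreducible
variety becomes invertible, with snc zero set, after a sequence of
blowups with smooth centers lying over its zero set. If $Z$ is a smooth
closed subvariety of a smooth quasi-projective variety $U$, then $U$
has a good compactification in which the closure of $Z$ is smooth and
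transversal to every $D_J$.

\medskip

\noindent B. Let $U$ be a smooth dense open subset of an irreducible
projective variety $Y$. There are a good compactification $X$ of $U$
and a morphism $X\to Y$, extending the identity of $U$, which is an
isomorphism over the open set where $Y$ is smooth and $Y-U$ is an snc
divisor. If $\Gm$ acts on $Y$ preserving $U$, then $X\to Y$ can be
taken equivariant. (Blow up the reduced boundary, resolve by
\cite[Theorem 3.36]{Ko}, and apply \cite[Theorem 1.4]{BDMV} to the
resulting boundary hypersurface. These steps are functorial, so the
action lifts.)

\medskip

\noindent C. By B and induction on $d$, the class of a variety of
dimension $\leq d$ is an integral combination of classes of smooth
irreducible projective varieties of dimension $\leq d$.

\medskip

\noindent D. Blowing up a smooth variety along a smooth center $Z$ of
codimension $c$ adds $[Z]([\bbP^{c-1}]-1)\in(\bbL)$ to its class.
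Finitely many such blowups make any smooth irreducible complete variety
$X$ projective. Indeed, Chow's lemma gives a birational morphism
$Y\to X$ with $Y$ projective. Applying A to the base ideal of its
inverse, we get $X'\to Y\to X$ with $X'$ projective over $X$, hence
over $Y$.

\medskip

Our other tool is the following theorem of Bia\l ynicki-Birula
\cite{BB}.

\begin{thm}\label{BB}
Let $\Gm$ act on a smooth projective variety $Y$, and let $F$ be a
connected component of the fixed locus. Then $F$ is smooth, and
$$F^+=\{y\mid \lim_{\lambda\to 0}\lambda y\in F\},\qquad
F^-=\{y\mid \lim_{\lambda\to\infty}\lambda y\in F\}$$
are locally closed in $Y$ and are Zariski locally trivial bundles of
affine spaces over $F$. For $p\in F$, the spaces $T_pF$, $T_pF^+$,
$T_pF^-$ are the parts of $T_pY$ of weight $0$, $\geq 0$, $\leq 0$
respectively.
\end{thm}

Define the {\it source} of $Y$ to be
$$s(Y)=\{p\in Y^{\Gm}\mid T_pY\text{ has no negative weight}\}.$$
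Suppose that $Y$ is irreducible. The cells $F^+$ partition $Y$, so
exactly one of them is open, and the corresponding $F$ is $s(Y)$. Hence
\begin{equation}\label{source}
Y\text{ is birational to }s(Y)\times\bbP^k\text{ for some }k\geq0.
\end{equation}

We can now prove the main theorem. Let $\cM$ be the monoid, under
product, of isomorphism classes of smooth irreducible complete
varieties.

\begin{thm}[{\cite[Theorem 2.3]{LL1}}]\label{mt}
Let $G$ be a commutative monoid. Suppose that a monoid homomorphism
$\Psi:\cM\to G$ takes equal values on birational varieties and sends
every $\bbP^n$ to $1$. Then there is exactly one ring homomorphism
$\Phi:\KV\to\bbZ[G]$ with $\Phi([X])=\Psi(X)$ for all $X\in\cM$.
\end{thm}

Extend $\Psi$ to all smooth projective varieties, with values in
$\bbZ[G]$, by summing over connected components. For a good
compactification $X$ of $U$ put
$$\chi(X,U)=\sum_J(-1)^{|J|}\Psi(D_J).$$
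This does not depend on how the boundary is written as $\bigcup D_i$:
the components of the $D_J$ with $|J|=k$ are the irreducible components
of the locus where the boundary has at least $k$ branches, each taken
once. The next two lemmas will show that it does not depend on $X$
either.

Let $\Gm$ act on $U\times\bbP^1$ by $\lambda(x,z)=(x,\lambda z)$.

\begin{lemma}\label{cob}
Let $X'$ and $X$ be good compactifications of an irreducible $U$, and
let $f:X'\to X$ be a morphism extending the identity of $U$. Then
$U\times\bbP^1$ has an equivariant good compactification $B$, with
irreducible boundary components $\Delta_i$, such that

\noindent{\rm (a)} the closures $B_0$ of $U\times 0$ and $B_\infty$ of
$U\times\infty$ are isomorphic to $X'$ and $X$ respectively, as
compactifications of $U$;

\noindent{\rm (b)} $B_0$ and $B_\infty$ are transversal to every
$\Delta_J$.
\end{lemma}

\begin{proof}
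The morphism $f$ is the blowup of an ideal sheaf $\cI$
\cite[II.7.17]{Ha}. As $X$ is smooth, we may divide $\cI$ by an
invertible ideal and assume that its zero scheme $V(\cI)$ has
codimension $\geq 2$. Now $U$ is dense in $f^{-1}(U)$, and closed there
as the image of a section, so $f$ is an isomorphism over $U$. Thus
$\cI|_U$ is invertible, hence is the unit ideal.

Let $Y$ be the blowup of $X\times\bbP^1$ along the invariant subscheme
$V(\cI)\times 0$. It contains $U\times\bbP^1$ and
$X\times(\bbP^1-0)$ as open subsets. The closure of $U\times0$ in $Y$
is the strict transform of $X\times 0$, which is $X'$.

Over $\Spec R\times\bbA^1$, where $\Spec R\subset X$ is open and $\cI$
is given by $I\subset R$, we are blowing up $(I,z)$. The chart on which
$z$ generates this ideal misses $U\times 0$, and so misses its closure.
The chart on which a nonzero $a\in I$ generates it has coordinate ring
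$$R[z][I/a,\,z/a]=R[I/a][w],\qquad w=z/a.$$
So this chart is $W\times\bbA^1$, where $W=\Spec R[I/a]$ is open in
$X'$. In it the boundary is $(W-U)\times\bbA^1$, and the closure of
$U\times 0$ is $W\times 0$, because $a$ is a unit on $W\cap U$.

Thus near the closures of $U\times0$ and $U\times\infty$ the variety
$Y$ is smooth, its boundary is snc, and (a) and (b) hold. Applying B to
$U\times\bbP^1\subset Y$ leaves these neighborhoods unchanged and gives
the required $B$.
\end{proof}

\begin{lemma}\label{cancel}
In this situation,
$\chi(X',U)=\chi(B,U\times\bbP^1)=\chi(X,U)$.
\end{lemma}

\begin{proof}
Each $\Delta_J$ is smooth and projective, and is invariant because
$\Gm$ is connected. By \eqref{source},
$\Psi(\Delta_J)=\Psi(s(\Delta_J))$. Therefore
$$\chi(B,U\times\bbP^1)=\sum_F\ \sum_J(-1)^{|J|}\,
\Psi\bigl(s(\Delta_J)\cap F\bigr),$$
where $F$ runs over the components of $B^{\Gm}$. Among these are the
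divisors $B_0$ and $B_\infty$, whose normal bundles have weights $1$
and $-1$. We compute the inner sum for each $F$.

\smallskip

{\it Case $F=B_0$.} No negative weight occurs in $T_pB$ for $p\in B_0$,
so $s(\Delta_J)\cap B_0=\Delta_J\cap B_0$. By (a) and (b), the inner
sum is $\chi(X',U)$.

\smallskip

{\it Case $F=B_\infty$.} If $p\in\Delta_J\cap B_\infty$, then by (b)
the space $T_p\Delta_J$ surjects onto the normal line to $B_\infty$, so
it contains the weight $-1$. Hence $s(\Delta_J)\cap B_\infty$ is empty
and the inner sum is $0$.

\smallskip

{\it Case $F\neq B_0,B_\infty$.} Points of $U\times\bbP^1$ have their
limits in $B_0\cup B_\infty$, so $F^-$ lies in the boundary. Being
irreducible, it lies in some $\Delta_i$; fix this $i$. Then
$F\subset\Delta_i$, and for every $p\in F$ the negative part of $T_pB$
is contained in $T_pF^-\subset T_p\Delta_i$. Let $J$ be a set of
indices not containing $i$. The varieties $\Delta_J$ and
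$\Delta_{J\cup\{i\}}$ meet $F$ in the same points, and at each such
point $p$ the spaces
$$T_p\Delta_J\qquad\text{and}\qquad
T_p\Delta_{J\cup\{i\}}=T_p\Delta_J\cap T_p\Delta_i$$
have the same negative part. So
$s(\Delta_J)\cap F=s(\Delta_{J\cup\{i\}})\cap F$. The terms for $J$ and
$J\cup\{i\}$ cancel, and the inner sum is $0$.

\smallskip

This proves the first equality. Inverting the action exchanges the
roles of $B_0$ and $B_\infty$ and proves the second.
\end{proof}

Two good compactifications $X_1$, $X_2$ of an irreducible $U$ are
dominated by a third: apply B to the closure of the diagonal copy of
$U$ in $X_1\times X_2$. Treating components separately, we conclude
that $\chi(U):=\chi(X,U)$ is well defined for every smooth
quasi-projective $U$.

\begin{lemma}\label{add}
If $Z\subset U$ is smooth and closed, then
$\chi(U)=\chi(Z)+\chi(U-Z)$.
\end{lemma}

\begin{proof}
Removing the components of $Z$ one at a time, we may assume that $U$
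and $Z$ are irreducible and that $Z$ has codimension $c\geq1$. Choose a
good compactification $X$ as in A. Then $\overline Z$ is a good
compactification of $Z$, with boundary divisors $\overline Z\cap D_i$.
Let $\pi$ be the blowup of $X$ along $\overline Z$, with exceptional
divisor $E$. Locally, $\overline Z$ and the $D_i$ are cut out by
disjoint sets of coordinates. So the blowup is a good compactification
of $U-Z$, with boundary divisors $E$ and $\pi^{-1}D_i$. Moreover
$\pi^{-1}D_J$ is birational to $D_J$, and $E\cap\pi^{-1}D_J$ is a
Zariski locally trivial $\bbP^{c-1}$-bundle over $\overline Z\cap D_J$.
Hence
\[
\chi(U-Z)=\sum_J(-1)^{|J|}
\bigl(\Psi(D_J)-\Psi(\overline Z\cap D_J)\bigr)=\chi(U)-\chi(Z).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Call a partition $V=U_1\sqcup\dots\sqcup U_m$ of a variety a {\it
stratification} if each $U_1\cup\dots\cup U_j$ is closed and each $U_j$
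is smooth and quasi-projective. Given finitely many locally closed
subsets of $V$, there is a stratification in which each is a union of
strata. Indeed, take as last stratum a nonempty smooth affine open set
that is contained in or disjoint from each of them, and use Noetherian
induction.

Put $\Phi([V])=\sum_j\chi(U_j)$. If $V$ is smooth and quasi-projective,
this sum is $\chi(V)$, by repeated use of Lemma~\ref{add}. So for
general $V$ the sum is unchanged under refinement. As any two
stratifications have a common refinement, it depends only on $V$. For
closed $Z\subset V$, a stratification of $Z$ followed by one of $V-Z$
is a stratification of $V$. Thus $\Phi$ is a well-defined additive map
on $\KV$.

On smooth irreducible projective varieties $\Phi$ agrees with $\Psi$.
By C their classes span $\KV$, so $\Phi$ is a ring homomorphism and is
unique. Finally, $\Phi(\bbL)=\Psi(\bbP^1)-1=0$. By D, any $X\in\cM$ is
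birational to a smooth projective $X'$ with $[X']\equiv[X]$ modulo
$\bbL$. Hence $\Phi([X])=\Psi(X')=\Psi(X)$.
\end{proof}

\subsection{The universal case}
Irreducible varieties are {\it stably birational} if they become
birational after multiplication by projective spaces. Their classes
form the monoid $SB$. Applied to the natural map $\cM\to SB$,
Theorem~\ref{mt} gives a measure $\Phi_{SB}:\KV\to\bbZ[SB]$. In
\cite{LL1} its kernel is found by a second use of weak factorization.
The variety $B$ does this job too.

\begin{prop}[{\cite[Proposition 2.7]{LL1}}]
The measure $\Phi_{SB}$ induces an isomorphism
$\KV/(\bbL)\simeq\bbZ[SB]$.
\end{prop}

\begin{proof}
It is enough to show that stably birational smooth irreducible
projective varieties $X'$ and $X$ are congruent modulo $\bbL$. For
then, by C, sending an element of $SB$ to the class of a smooth
projective representative defines an inverse.

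As $[\bbP^n]\equiv1$, we may assume that $X'$ and $X$ share a dense
open set $U$. By A and D we may assume that both are good
compactifications of $U$, and then, comparing each with a third, that
$X'$ dominates $X$. Take $B$ as in Lemma~\ref{cob}. It is partitioned
by the affine bundles $F^-\to F$, whose fibers have positive dimension
unless $F=s(B)=B_0$. So $[B]\equiv[X']$, and inverting the action gives
$[B]\equiv[X]$.
\end{proof}

\section{Irrational zeta-functions}

\subsection{The measure $\mu_h$}
The polynomials in $\bbZ[u]$ with positive leading coefficient form a
monoid $C$ under multiplication. Write $\langle c\rangle$ for the basis
element of $\bbZ[C]$ given by $c\in C$. By unique factorization, $C$ is
the free commutative monoid on the irreducible elements $q$ of
$\bbZ[u]$ that lie in $C$. So $\bbZ[C]$ is a polynomial ring in the
variables $\langle q\rangle$. Call its fraction field $\cH$.

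For $X\in\cM$ put
$$\Psi_h(X)=\sum_i h^0(X,\Omega^i_X)\,u^i\in C.$$
The degree of this polynomial is at most $\dim X$, and the coefficient
of $u^{\dim X}$ is $P_g(X)$. The map $\Psi_h$ is a birational
invariant, since regular forms extend across subsets of codimension
two. It is multiplicative by the K\"unneth formula, and
$\Psi_h(\bbP^n)=1$.

\begin{defn}[\cite{LL1}]
Let $\mu_h:\KV\to\bbZ[C]\subset\cH$ be the measure that
Theorem~\ref{mt} attaches to $\Psi_h$.
\end{defn}

All coefficients of a rational power series lie in one finitely
generated field, namely the field generated by the coefficients of a
numerator and a denominator. So Theorem~\ref{zeta}, with $\mu=\mu_h$,
follows from the next statement.

\begin{thm}
Let $X$ be a smooth irreducible projective variety of even dimension
$d$, with $r=P_g(X)\geq2$. Then no finitely generated subfield of $\cH$
contains all the coefficients of $\zeta_{\mu_h}(X,t)$.
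\end{thm}

\begin{proof}
Let $V_n\subset X^n$ be the set of tuples of distinct points. The group
$S_n$ acts freely on it, and $W_n=V_n/S_n$ is a smooth dense open
subset of $X^{(n)}$. Let $Y_n$ be a good compactification of $W_n$. By
Lemma~\ref{genus} below, $\Psi_h(Y_n)$ has degree $nd$ and leading
coefficient $\binom{n+r-1}{r-1}$. By C, the difference
$[X^{(n)}]-[Y_n]$ is a combination of classes of smooth irreducible
projective varieties of dimension $<nd$, whose polynomials $\Psi_h$
have degree $<nd$. So the monomial $\langle\Psi_h(Y_n)\rangle$ occurs
in $\mu_h([X^{(n)}])$ with coefficient $1$.

If the theorem fails, then all the $\mu_h([X^{(n)}])$ lie in
$\bbQ(\langle q_1\rangle,\dots,\langle q_k\rangle)$ for some
irreducibles $q_1,\dots,q_k\in C$. Being polynomials, they then involve
no other variables. Hence each $\Psi_h(Y_n)$ is a product of powers of
the $q_j$. Choose a prime $\ell>r$ that divides the leading coefficient
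of no $q_j$, and take $n=\ell-r+1$. The leading coefficient of
$\Psi_h(Y_n)$ is $\binom{\ell}{r-1}$, which is divisible by $\ell$
because $0<r-1<\ell$. This is a contradiction.
\end{proof}

\begin{lemma}\label{genus}
$H^0(Y_n,\omega_{Y_n})\simeq\Sym^nH^0(X,\omega_X)$. In particular,
$P_g(Y_n)=\binom{n+r-1}{r-1}$.
\end{lemma}

\begin{proof}
For a complex manifold $M$ let $L(M)$ be the space of holomorphic forms
$\eta$ of top degree with $\int_M|\eta\wedge\overline\eta|<\infty$. If
$M$ is a dense Zariski open subset of a smooth projective variety $Y$,
then $L(M)=H^0(Y,\omega_Y)$. Indeed, square integrability excludes
negative powers in the Laurent expansion along the smooth part of a
boundary divisor, and the rest of the boundary has codimension at least
two.

Since $V_n\to W_n$ is a finite unramified covering with group $S_n$, we
get
$$H^0(Y_n,\omega_{Y_n})=L(W_n)=L(V_n)^{S_n}
=H^0(X^n,\omega_{X^n})^{S_n}.$$
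By the K\"unneth formula,
$H^0(X^n,\omega_{X^n})=H^0(X,\omega_X)^{\otimes n}$. Forms of even
degree commute, so $S_n$ permutes the factors without signs, and the
invariants are the symmetric tensors.
\end{proof}

\end{document}
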